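\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Optimal Cyclic $(r,\delta)$ Locally Repairable Codes with Superlinear Length and Large Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(r,\delta)$ locally repairable code (LRC) is optimal if its minimum distance $d$ attains the Singleton-like bound. Chen, Xia, Hao and Fu constructed optimal $q$-ary cyclic $(r,\delta)$-LRCs of length up to $q+1$ and asked how long such codes can be. For fixed $r$, $\delta$ and $d>2\delta$, cyclic codes of superlinear length were known only when $\delta=2$ and $d\in\{5,6\}$. In this paper, we obtain superlinear length for every $\delta\ge2$ and arbitrarily large $d$, and in many cases we determine the order of the maximum length. Let $m=r+\delta-1$ be prime, let $2\delta<d\le m$, and let $s$ be the order of $q$ modulo $m$. Under a necessary congruence condition, the maximum length has order $q^s$ whenever $\delta\ge2s$, for all primes $q$ outside a set of arbitrarily small density. Thus, for $m\mid q+1$ and $\delta\ge4$, the length $q+1$ is improved to the best possible order $q^2$. For $\delta=2,3$ we obtain length $q^{1+1/t-\varepsilon}$, where $t=\lfloor(d-1)/\delta\rfloor$, for a positive proportion of primes. We also show, for all $r$, all $\delta\ge3$ and all $d>2\delta$, that the length is $O(q^{\delta-1})$. This exponent is attained for every $\delta\ge3$.
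\end{abstract}

\section{Introduction}
Locally repairable codes (LRCs) \cite{gopalan} allow a distributed storage system to rebuild a lost symbol from a few others. Following Prakash \emph{et al.} \cite{prakash}, a $q$-ary $[n,k,d]$ linear code $\cC$ is an \emph{$(r,\delta)$-LRC}, where $\delta\ge2$, if every coordinate lies in a \emph{repair set}, that is, a set $S$ of at most $r+\delta-1$ coordinates such that $\cC|_S$ has minimum distance at least $\delta$. Such a code satisfies the Singleton-like bound
\begin{equation}\label{singleton}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1),
\end{equation}
and it is \emph{optimal} if equality holds. Throughout the paper $r,\delta,d$ are fixed, implied constants may depend on them, and
$$m=r+\delta-1,\qquad t=\lfloor(d-1)/\delta\rfloor .$$

Tamo, Barg, Goparaju and Calderbank \cite{tamo} constructed optimal cyclic LRCs with $\delta=2$ and $n\mid q-1$. Chen, Xia, Hao and Fu \cite{chen} treated general $\delta$ and also the lengths $n\mid q+1$, and they posed the problem of finding the largest length of an optimal cyclic $(r,\delta)$-LRC. More cyclic and constacyclic codes with $n\mid q\pm1$ were given in \cite{consta,qiu}. For $d\le2\delta$ there are optimal cyclic codes of unbounded length \cite{luo,fangfu}, so we only consider $d>2\delta$. In this range every optimal LRC has length $O(q^{(d-\delta)/\lfloor t/2\rfloor-1})$ \cite{gxy,cai,zhou}, and this exponent is at least $\delta$. Non-cyclic optimal codes of superlinear length are known for $d\le m$ \cite{gxy,cai,xing,kong}.

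The closest earlier work is that of Fang and Zhang \cite{fz}, who studied cyclic codes with $\delta=2$. They proved, apart from exceptions with $r\le3$, that $n\mid q^s-1$, where $s=\ord_m(q)$ is the order of $q$ modulo $m$. For $d=5,6$ they determined the localities that admit superlinear length and constructed codes of length $\Theta(q^2)$. Their Question~3 asks for which $(d,r)$ superlinear length is possible. As far as we know, no superlinear cyclic family with fixed parameters and $d>2\delta$ was known for any $d\ge7$.

Let $N(q)$ be the largest length of a $q$-ary optimal cyclic $(r,\delta)$-LRC with minimum distance $d$, or $0$ if there is none. As in \cite{chen}, the length of a cyclic code is assumed to be prime to $q$. In this paper we first prove that $N(q)=O(q^{\delta-1})$ whenever $\delta\ge3$. We then assume that $m$ is prime and $2\delta<d\le m$. Call a divisor $s$ of $m-1$ \emph{admissible} if
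\begin{equation}\label{adm}
(\delta-1,\,d-1)\equiv(0,0),\ (0,1)\ \mbox{or}\ (1,1)\pmod s .
\end{equation}
If $s=\ord_m(q)$ is not admissible, then $N(q)$ is bounded. For admissible $s$ we prove the following.
\begin{enumerate}
\item If $\delta\ge2s$, or if $d\le3\delta$ and $s\le\delta$, then $N(q)=\Theta(q^s)$ for all primes $q$ with $\ord_m(q)=s$ outside a set of arbitrarily small density.
\item If $s$ is even and $s\le\delta$, then $N(q)\ge q^{s/2+1/t-\varepsilon}$ for a positive proportion of these primes.
\end{enumerate}
For $\delta\ge3$, the first statement covers every admissible $s$ except possibly $\delta-1$ and $\delta-2$, and it covers these too when $d\le3\delta$. For $\delta=2$, the second statement answers the question of Fang and Zhang affirmatively for every even $d\ge6$ and every prime $r+1>d$. Our lower bounds are existence results, in that the exponents defining the zeros are not given explicitly.

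Section~\ref{prelim} collects the known results that we use. Section~\ref{upper} proves the upper bounds. Section~\ref{long} gives the construction and the main theorem. Section~\ref{concl} lists the cases that remain open.

\section{Preliminaries}\label{prelim}
\subsection{Cyclic codes of prime length}
We write $[b]=\{1,\dots,b\}$, and $\mu_n$ for the group of $n$-th roots of unity. Words of length $n$ are identified with polynomials modulo $x^n-1$. A $q$-ary cyclic code consists of the words that vanish on its \emph{complete defining set}, a subset of $\mu_n$ of size $n-k$ closed under $q$-th powers. We need Chebotar\"ev's theorem on roots of unity; see \cite{tao}.

\begin{lemma}\label{uncertainty}
Let $m$ be prime and let $\omega$ be a primitive $m$-th root of unity in a field of characteristic $0$. Every square submatrix of $(\omega^{zu})_{z,u\in\ZZ_m}$ is nonsingular. Hence a nonzero polynomial $c$ of degree less than $m$ has at most $\wt(c)-1$ zeros in $\mu_m$.
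\end{lemma}

The minors are finitely many nonzero algebraic integers, so the lemma also holds in every sufficiently large characteristic.

\subsection{Valuations and differentials}
Let $C\subseteq F$ be fields of characteristic $0$. All valuations are nonarchimedean and real valued. If $\gamma_1,\dots,\gamma_g\in F$ are algebraically independent over $C$, then $F$ has a valuation that is trivial on $C$ and takes any prescribed real values at the $\gamma_i$. The $\gamma_i$ are algebraically independent over $C$ if and only if the differentials $\mathrm d\gamma_i\in\Omega_{F/C}$ are linearly independent over $F$. The next facts are from Ax \cite{ax}; see also \cite[Sec.~1]{rosenlicht}.

\begin{lemma}\label{ax}
\begin{enumerate}
\item For each derivation $D$ of $F$ that vanishes on $C$, there is an additive map $L_D$ on $\Omega_{F/C}$ with $L_D(f\,\mathrm dg)=(Df)\,\mathrm dg+f\,\mathrm d(Dg)$.
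\item If $c_1,\dots,c_g\in C$ are linearly independent over $\QQ$ and $\sum_ic_i\,\mathrm d\gamma_i/\gamma_i=0$ with $\gamma_i\in F^*$, then every $\gamma_i$ is algebraic over $C$.
\end{enumerate}
\end{lemma}

We also use \L o\'s's theorem: a first-order statement holds in an ultraproduct if and only if the set of factors in which it holds belongs to the ultrafilter.

\subsection{Distribution of primes}
Densities are natural densities in the set of all primes. By the Chebotarev density theorem, the primes whose Frobenius class in a finite Galois group over $\QQ$ is contained in a given subset have density at most the relative size of that subset. The Bombieri--Vinogradov theorem \cite[Ch.~17]{ik} gives, for fixed $\theta<1/2$,
\begin{equation}\label{bv}
\sum_{f\le X^\theta}\ \max_{(a,f)=1}\left|\pi(X;f,a)-\frac{\pi(X)}{\varphi(f)}\right|=o(\pi(X)).
\end{equation}

\section{Upper Bounds on the Length of Optimal Cyclic $(r,\delta)$-LRCs}\label{upper}
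In this section $m$ is arbitrary and $q$ is any prime power. The first lemma is a version of a structure theorem of Cai and Schwartz \cite{cs}. We include a short proof.

\begin{lemma}\label{structure}
Let $\cC$ be an optimal cyclic $(r,\delta)$-LRC with $n\ge4m^2rd$. Then $m\mid n$, and the restriction of $\cC$ to the subgroup of order $m$ of $\ZZ_n$ is a cyclic $[m,r,\delta]$ MDS code.
\end{lemma}
\begin{IEEEproof}
For $Y\subseteq\ZZ_n$ put $\rank Y=\dim\cC|_Y$ and $f(Y)=r|Y|-m\rank Y$. Equality in (\ref{singleton}) gives $f(\ZZ_n)=rn-mk<rd$. Suppose that adding a repair set to $Y$ contributes $a\ge1$ new coordinates and raises the rank by $\rho$. Then $\rho\le\max(0,a-\delta+1)\le r$. So $f$ increases by $ra$ if $\rho=0$, and by at least $(r-\rho)(\delta-1)$ otherwise. Call such a step \emph{deficient} if $\rho<r$. Any sequence of repair sets covering $\ZZ_n$ therefore has fewer than $rd$ deficient steps.

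Let $S$ be a repair set, so that its translates are repair sets too. If $\rank S<r$, a covering by translates has at least $n/m$ deficient steps, which is impossible. Thus $\rank S=r$ and $|S|=m$. If $S$ met a translate $S'\ne S$, then $S\cup S'$ would have at least $n/(4m^2)\ge rd$ pairwise disjoint translates, each giving a deficient step. So the translates of $S$ are equal or disjoint, and $S$ is a coset of a subgroup.
\end{IEEEproof}

\begin{lemma}\label{order}
If there is a $q$-ary cyclic MDS code of length $m$ and redundancy $e$, where $2\le e<m$, then $\ord_m(q)\le e$.
\end{lemma}
\begin{IEEEproof}
Let $\omega$ be a primitive $m$-th root of unity, and let the zeros be $\omega^z$, $z\in L$. Any $e$ columns of $(\omega^{zu})_{z\in L,u\in\ZZ_m}$ are independent. If multiplication by $q^j$ fixes $L$ pointwise, then columns $0$ and $q^j-1$ coincide, so $q^j\equiv1\pmod m$. Let $m'$ be the least divisor of $m$ with $m'\ge e$. The columns indexed by the multiples of $m/m'$ have rank $e$, so the elements of $L$ are distinct modulo $m'$. It follows that $\ord_{m'}(q)=\ord_m(q)$.

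It now suffices to find $z\in L$ prime to $m'$, since the orbit of such a $z$ lies in $L$ and has at least $\ord_{m'}(q)$ elements. Suppose there is none, and let $p_1<\dots<p_g$ be the primes dividing $m'$. Then $\prod_i(1-x^{m/p_i})$ is a codeword, and it does not vanish at $\omega$. Hence $e<2^g$ and $g\ge2$. But the minimality of $m'$ gives $e>m'/p_1\ge3^{g-1}\ge2^g-1$, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{ub}
Let $\cC$ be a $q$-ary optimal cyclic $(r,\delta)$-LRC with $d>2\delta$ and $n\ge4m^2rd$. Then $m\mid n$, and the following hold with $s=\ord_m(q)$.
\begin{enumerate}
\item We have $n<d(q^s+1)$. If $d\le m$, then $n\mid q^s-1$.
\item If $d\le m$ and $m$ is prime, then $s$ is admissible.
\item If $\delta\ge3$, then $s\le\delta-1$.
\end{enumerate}
In particular, $N(q)=O(q^{\delta-1})$ for all $r$, all $\delta\ge3$ and all $d>2\delta$.
\end{theorem}
\begin{IEEEproof}
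Let $\cC_0$ be the local code of Lemma~\ref{structure}. Lemma~\ref{order} applied to $\cC_0$ gives 3).

Put $\nu=n/m$, let $\alpha$ be a primitive $n$-th root of unity, and let $\omega=\alpha^\nu$. Let the zeros of $\cC_0$ be $\omega^z$, $z\in L$. Write words as $c(x)=\sum_{0\le i<\nu}x^ic_i(x^\nu)$. The words with all $c_i\in\cC_0$ form a cyclic code $\cA\supseteq\cC$, whose zeros are the $\alpha^z$ with $z\bmod m\in L$. Let $G\subseteq\ZZ_n$ index the remaining zeros of $\cC$. Write $|G|=\nu r-k=ur+v$ with $0\le v<r$. Equality in (\ref{singleton}) reads $d=um+v+\delta$.

Suppose first that some set $G_a=\{z\in G\mid z\equiv a \pmod m\}$ has size $g\ge2$. Fix a set $I$ of $u+1$ indices $i$. The words of $\cA$ with $c_i=0$ for $i\notin I$ form a space of dimension $(u+1)r$. By the Singleton bound, those in $\cC$ form a subspace of dimension at most $(u+1)m-d+1=(u+1)r-|G|$. So the checks indexed by $G$ are independent on this space, after extending scalars to $\ff_q(\alpha)$. For $z\in G_a$ the check is $\sum_{i\in I}\alpha^{iz}c_i(\omega^a)$, and hence $(\alpha^{iz})_{z\in G_a,i\in I}$ has rank $g$. The polynomial $P=\prod_{z\in G_a}(x-\alpha^z)$ lies in $\ff_{q^s}[x]$. We have shown that any $u+1$ of $1,x,\dots,x^{\nu-1}$ span $\ff_{q^s}[x]/(P)$. Since this space is a union of $q^s+1$ hyperplanes, $\nu\le u(q^s+1)$. Thus $u\ge1$, $d>m$ and $n<d(q^s+1)$.

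Now suppose that the elements of $G$ are distinct modulo $m$, as they must be if $d\le m$. Then $|G|\le r$, and $d>2\delta$ forces $r\ge2$. Multiplication by $q^s$ permutes $G$ and preserves residues modulo $m$, so it fixes $G$ pointwise. For $c\in\cC_0$ of weight $\delta$, the word $(1-x^{q^s-1})c(x^\nu)$ therefore lies in $\cC$. Its weight is at most $2\delta$, so it is zero. Such $c$ span $\cC_0$. Hence $\nu\mid q^s-1$, and the shift by $(q^s-1)/\nu$ fixes every word of $\cC_0$. Any two coordinates of $\cC_0$ are independent, so this shift is trivial, and $n\mid q^s-1$. This proves 1).

Finally, let $d\le m$. The sets $L\subseteq L\cup(G\bmod m)$ have sizes $\delta-1$ and $d-1$, and both are invariant under multiplication by $q$. If $m$ is prime, every orbit other than $\{0\}$ has size $s$. This gives (\ref{adm}).
\end{IEEEproof}

{\em Remark 1:} For $\delta=2$, the divisibility in 1) and restrictions of the type 2) are due to Fang and Zhang \cite{fz}, who also split the zeros by their residues modulo $m$.

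For comparison, the counting behind the greedy construction of \cite{gxy} extends to general $\delta$ as follows. Together with Theorem~\ref{ub}, it shows that cyclicity costs a power of $q$ whenever $\delta\ge3$ and $2\delta<d\le m$.

\begin{proposition}
For $2\delta<d\le m$ and all large $q$, there are optimal linear $(r,\delta)$-LRCs with distance $d$ and length $\Omega(q^{\delta-1+1/(t-1)})$.
\end{proposition}
\begin{IEEEproof}
Impose $d-\delta$ uniformly random checks on the direct sum of $\nu$ copies of an $[m,r,\delta]$ Reed--Solomon code. Up to scalars, the direct sum has $O(\nu^bq^{d-2-b(\delta-1)})$ words of weight less than $d$ with exactly $b$ nonzero components, where $1\le b\le t$. The expected number that survive is $O(\nu^bq^{-(b-1)(\delta-1)-1})$. For $\nu=\lfloor cq^{\delta-1+1/(t-1)}\rfloor$ with $c$ small, the sum over $b$ is at most $\nu/2$. Shorten the code on one nonzero component of each surviving word. We are left with $\nu'\ge\nu/2$ components and distance at least $d$. A subcode of dimension $\nu'r-d+\delta$ attains (\ref{singleton}).
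\end{IEEEproof}

\section{Optimal Cyclic $(r,\delta)$-LRCs with Length Dividing $q^s-1$}\label{long}
Throughout this section, $m$ is prime, $2\delta<d\le m$, $s$ is admissible, and $a\in\ZZ_m^*$ has order $s$. Write
$$d-\delta=sJ+\kappa\quad(0\le\kappa<s),\qquad \delta'=\delta-\kappa .$$
By (\ref{adm}), $\kappa\in\{0,1\}$. Also by (\ref{adm}), we can fix a set $L\subseteq\ZZ_m$ with $aL=L$ and $|L|=\delta-1$, such that $0\notin L$ if $\kappa=1$. Since $d\le m$, we can fix representatives $z_1,\dots,z_J$ of distinct nonzero orbits of $\langle a\rangle$ outside $L$. For even $s$ and $l\in\ZZ_s$, put $l^*=l+s/2$. We treat three cases.

\medskip
\textbf{Case 1:} $\delta'\ge2s$.\qquad
\textbf{Case 2:} $\delta'\ge s$ and $t=2$.\qquad
\textbf{Case 3:} $\delta'\ge s$ and $s$ is even.
\medskip

As in \cite{tamo,chen}, locality will come from the cosets of zeros indexed by $L$. The consecutive zeros used there are replaced by $J$ Frobenius orbits with generic exponents, so the BCH bound is not available. Subsection~\ref{generic} provides a substitute, Subsection~\ref{fields} finds fields to which it applies, and Subsection~\ref{codes} gives the codes.

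\subsection{Zeros with generic exponents}\label{generic}
Let $F$ be a field containing a primitive $m$-th root of unity $\omega$. A \emph{local word} is a polynomial over $F$ of degree less than $m$ that vanishes at $\omega^z$ for all $z\in L$. Arrays are indexed by $j\in[J]$, $l\in\ZZ_s$ and $i\in[b]$, where $2\le b\le t$. An array $y=(y_{j,l,i})$ over $F^*$ is \emph{singular} if there are nonzero local words $c_1,\dots,c_b$ of total weight less than $d$ such that
\begin{equation}\label{sing}
\sum_{i=1}^by_{j,l,i}\,c_i(\omega^{a^lz_j})=0\qquad\mbox{for all }j,l.
\end{equation}
In a real array $T$, the row $(j,l)$ is \emph{tied} if $\min_iT_{j,l,i}$ is attained at least twice. We will show that a singular array has many tied rows under every valuation, and that generic exponents allow a valuation with few.

\begin{lemma}\label{many}
Let $F$ have characteristic $0$, let $v$ be a valuation trivial on $\QQ$, and let $y$ be singular. Then there are reals $\lambda_i$ such that $(\lambda_i+v(y_{j,l,i}))$ has more than $(b-1)\delta'$ tied rows.
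\end{lemma}
\begin{IEEEproof}
Let $\lambda_i$ be the least valuation of a coefficient of $c_i$. Divide $c_i$ by such a coefficient and pass to the residue field, which has characteristic $0$. The result is a nonzero local word. By Lemma~\ref{uncertainty}, it has at most $\wt(c_i)-\delta$ zeros $\omega^z$ with $z\notin L$. So $v(c_i(\omega^{a^lz_j}))=\lambda_i$ holds for all $i$ in at least
$$sJ-(d-1)+b\delta=(b-1)\delta+1-\kappa>(b-1)\delta'$$
rows. By (\ref{sing}), each of these rows is tied.
\end{IEEEproof}

Given derivations $D_0,\dots,D_b$ of $F$, let $C$ be their common kernel. For $\gamma\in F^*$ put $\partial\gamma=(D_0\gamma/\gamma,\dots,D_b\gamma/\gamma)\in F^{b+1}$.

\begin{lemma}\label{val}
Let $F$ have characteristic $0$, and let $e_1,\dots,e_J\in C$ be algebraically independent over $\QQ$. Suppose that $\partial y_{j,l,i}=e_j\xi_{l,i}$, where $\xi_{l,1},\dots,\xi_{l,b}$ are distinct for each $l$.
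\begin{enumerate}
\item There are distinct positive rationals $\bar e_j$, and rationals $\sigma_{l,i}$ with $\sigma_{l,1},\dots,\sigma_{l,b}$ distinct for each $l$, with the following property. For every $w\in\RR^J$ there are a valuation $v$ trivial on $C$ and reals $\beta_{l,i}$ such that
\begin{equation}\label{shape}
v(y_{j,l,i})=w_j\sigma_{l,i}+\bar e_j\beta_{l,i}.
\end{equation}
\item Suppose also that $s$ is even, that $\eta_i=\xi_{l,i}+\xi_{l^*,i}$ does not depend on $l$, and that some $F$-linearly independent subfamily $(\eta_i)_{i\in I}$ spans all the $\eta_i$ over $C$. Then the data in 1) can be chosen so that $\tau_i=\sigma_{l,i}+\sigma_{l^*,i}$ does not depend on $l$, and so that for every $w$ and every $\Lambda\in\RR$ we can require in addition
\begin{equation}\label{pair}
\beta_{l,i}+\beta_{l^*,i}=\phi_i(w)+\Lambda\tau_i .
\end{equation}
Here the $\phi_i$ are fixed linear forms, and $\phi_i=\phi_{i'}$ whenever $\tau_i=\tau_{i'}$.
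\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: independent differentials.} This step is the argument of Ax \cite{ax}. Let $\Gamma$ be the group generated by the entries of $y$, and let $M$ be the $\QQ$-span of $\partial\Gamma$. The kernel of $\partial$ is $C^*$, so there are $C$-linear maps
$$\pi:C\otimes_\QQ M\to F^{b+1},\quad c\otimes\partial\gamma\mapsto c\,\partial\gamma,\qquad\quad
\iota:C\otimes_\QQ M\to\Omega_{F/C},\quad c\otimes\partial\gamma\mapsto c\,\frac{\mathrm d\gamma}{\gamma}.$$
Since $C$ is algebraically closed in $F$, Lemma~\ref{ax} shows that $\iota$ is injective. Pairing $\iota(u)$ with $D_h$ gives the coordinate $\pi(u)_h$, and $L_{D_h}\iota(u)=\mathrm d(\pi(u)_h)$. Both vanish for $u\in\ker\pi$.

Put $W=\ker\pi$ in 1). In 2), put $n_i=e_1\eta_i=\partial(y_{1,0,i}\,y_{1,s/2,i})\in M$ and $W=\ker\pi\oplus\bigoplus_{i\in I}C\otimes n_i$. By hypothesis, this space contains every $1\otimes n_i$. We claim that $\iota$ takes $C$-independent elements of $W$ to $F$-independent differentials. It suffices to check one basis of $W$. Suppose that the images of a basis of $\ker\pi$ are $F$-dependent, and take a shortest relation, with one coefficient equal to $1$. Applying each $L_{D_h}$ gives a shorter relation, which must be trivial. So all coefficients lie in $C$, contradicting the injectivity of $\iota$. In a relation that also involves the $\iota(1\otimes n_i)$, $i\in I$, pairing with the $D_h$ shows that their coefficients vanish. This proves the claim.

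\emph{Step 2: specialization.} Let $X=(X_1,\dots,X_J)$ be indeterminates. Let $\cU\subseteq\QQ[X]\otimes M$ consist of all the elements
$$X_1\otimes\partial y_{j,l,i}-X_j\otimes\partial y_{1,l,i},$$
together with all $1\otimes n_i$ in 2). Their values at $X=e$ lie in $W$. Choose $u_1,\dots,u_g\in\cU$ whose values at $e$ form a basis of the span of $\cU(e)$. As the $e_j$ are algebraically independent, every specialization of $\cU$ has rank at most $g$. By Step 1, the polynomial $\iota u_1(X)\wedge\dots\wedge\iota u_g(X)$ is nonzero at $e$. Hence it is nonzero at all rational points outside some hypersurface.

Identify $\QQ(e)$ with $\QQ(X)$. Choose a $\QQ(e)$-linear functional $f$ on the $\QQ(e)$-span of the $\xi_{l,i}$ that does not vanish on any nonzero difference $\xi_{l,i}-\xi_{l,i'}$ or, in 2), $\eta_i-\eta_{i'}$. After scaling, $f(\xi_{l,i})\in\QQ[X]$, and so $f(M)\subseteq\QQ[X]$. Choose $\bar e\in\QQ^J$ with distinct positive coordinates, at which the above wedge and the images under $f$ of these differences are all nonzero. Put $\sigma_{l,i}=f(\xi_{l,i})(\bar e)$.

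The vectors $u_h(\bar e)$ span $\cU(\bar e)$. They are rational multiples of vectors $\partial\gamma_h$ with $\gamma_h\in\Gamma$. Since the wedge is nonzero, the $\gamma_h$ are algebraically independent over $C$.

\emph{Step 3: the valuation.} Given $w$ and $\Lambda$, let $\nabla_w$ be the directional derivative along $w$. Define a $\QQ$-linear map $\psi:M\to\RR$ by
$$\psi(u)=(\nabla_wf(u)+\Lambda f(u))(\bar e).$$
Since $f(\partial y_{j,l,i})=X_jf(\xi_{l,i})$, we have
$$\psi(\partial y_{j,l,i})=w_j\sigma_{l,i}+\bar e_j\beta^0_{l,i},\qquad \beta^0_{l,i}=(\nabla_wf(\xi_{l,i}))(\bar e)+\Lambda\sigma_{l,i}.$$
Choose $v$ trivial on $C$ with $v(\gamma_h)=\psi(\partial\gamma_h)$ for all $h$. Then $\partial\gamma\mapsto v(\gamma)-\psi(\partial\gamma)$ extends to a $\QQ$-linear map $\chi:M\to\RR$ that vanishes on $\cU(\bar e)$. Thus $\bar e_1\chi(\partial y_{j,l,i})=\bar e_j\chi(\partial y_{1,l,i})$, and (\ref{shape}) holds with $\beta_{l,i}=\beta^0_{l,i}+\chi(\partial y_{1,l,i})/\bar e_1$. In 2) we also have $\chi(n_i)=0$, which gives (\ref{pair}) with $\phi_i(w)=(\nabla_wf(\eta_i))(\bar e)$. Finally, $\tau_i=f(\eta_i)(\bar e)$, so $\tau_i=\tau_{i'}$ implies $\eta_i=\eta_{i'}$ and $\phi_i=\phi_{i'}$.
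\end{IEEEproof}

\begin{lemma}\label{few}
With the data of Lemma~\ref{val}, consider the real arrays
$$T_{j,l,i}=\lambda_i+w_j\sigma_{l,i}+\bar e_j\beta_{l,i}.$$
\begin{enumerate}
\item Let the $w_j$ be linearly independent over $\QQ$. For each $l$ and each nonempty $U\subseteq[b]$, there are at most $2(|U|-1)$ values of $j$ for which two of the $T_{j,l,i}$, $i\in U$, are equal. In particular, $T$ has at most $2s(b-1)$ tied rows.
\item In the situation of part 2) of Lemma~\ref{val}, there are $\Lambda$ and $w$ such that $T$ has at most $s(b-1)$ tied rows, for all $\lambda$ and all $\beta$ satisfying (\ref{pair}).
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) For each such $j$, the number $w_j$ lies in the $\QQ$-span of the differences $\lambda_i-\lambda_{i'}$ and $\beta_{l,i}-\beta_{l,i'}$ with $i,i'\in U$. This span has dimension at most $2(|U|-1)$.

2) First take $w=\mathbf1=(1,\dots,1)$. Then $T_{j,l,i}=g_{l,i}(\bar e_j)$ for the lines $g_{l,i}(x)=\lambda_i+\sigma_{l,i}+\beta_{l,i}x$. Suppose that $g_{l,i}=g_{l,i'}$ with $i\ne i'$, and write $\Delta$ for the difference between the indices $i$ and $i'$. By (\ref{pair}),
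$$\Delta g_{l^*}(x)=\Delta\tau-2\Delta\sigma_l+\big(\Delta\phi(\mathbf1)+\Lambda\Delta\tau\big)x .$$
If $\Delta\tau=0$, this is a nonzero constant. The $\bar e_j$ are positive, so we can fix a large $\Lambda$, independent of $\lambda$ and $\beta$, such that in every case
\begin{equation}\label{sign}
g_{l,i}=g_{l,i'},\ i\ne i'\quad\Longrightarrow\quad g_{l^*,i}-g_{l^*,i'}\mbox{ has the same nonzero sign at all }\bar e_j .
\end{equation}

Suppose that the assertion fails for this $\Lambda$ and every $w$. A \emph{pattern} is a set of more than $s(b-1)$ rows, with a pair of distinct indices in $[b]$ marked in each row. It is \emph{realized} at $w$ if, for some $\lambda$ and some $\beta$ satisfying (\ref{pair}), both marked indices attain the minimum in each of these rows. The set of such $w$ is a projection of a polyhedron, so it is closed. Let $w$ tend to $\mathbf1$ through vectors with $\QQ$-independent coordinates. There are finitely many patterns, so one pattern is realized both at such a vector and at $\mathbf1$. By 1), for each $l$ it has at most $2(|U|-1)$ rows $(j,l)$ whose marked pair lies in a given nonempty set $U$.

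Fix $l$. Let $E$ be the number of rows $(j,l)$ in the pattern, and let $V$ be the set of indices marked in them. Define $E^*$ and $V^*$ in the same way for $l^*$. We show that $E+E^*\le2(b-1)$. Summing over the $s/2$ pairs $\{l,l^*\}$ will then give a contradiction. The inequality is clear if $V$ or $V^*$ is empty, so assume that neither is.

Use the realization at $\mathbf1$. Divide $V$ into $h$ classes according to the line $g_{l,i}$, and $V^*$ into $h^*$ classes according to $g_{l^*,i}$. If the pair marked in row $(j,l)$ meets two classes, then $\bar e_j$ is a breakpoint of the minimum of $h$ lines. This happens at most $h-1$ times. At most $2(|V|-h)$ rows have their pair inside a class. Hence
$$E\le2|V|-h-1,\qquad E^*\le2|V^*|-h^*-1 .$$
Each element of $V^*$ attains the minimum in some row $(j,l^*)$. So by (\ref{sign}), a class of $V$ contains at most one element of $V^*$. Thus $|V\cap V^*|\le h$, and likewise $|V\cap V^*|\le h^*$. Therefore $E+E^*\le2|V\cup V^*|-2\le2(b-1)$.
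\end{IEEEproof}

Case 2 needs only the following elementary fact.

\begin{lemma}\label{position}
There are $P_1,\dots,P_J\in\ZZ^s$ such that no affine hyperplane of $\RR^s$ contains more than $s$ of their $sJ$ cyclic shifts, counted with multiplicity.
\end{lemma}
\begin{IEEEproof}
Regard the entries of the $P_j$ as indeterminates, and let $\zeta$ be a complex primitive $s$-th root of unity. The Fourier transform takes the $l$-th shift of $P_j$ to $(\zeta^{lu}p_{j,u})_{1\le u\le s}$, where the $p_{j,u}$ are independent variables. Choose $s+1$ shifts, of which $n_j$ come from $P_j$, and form the determinant with rows $(1,\zeta^lp_{j,1},\dots,\zeta^{ls}p_{j,s})$. Split $\{0,\dots,s\}$ into intervals $I_j$ with $|I_j|=n_j$. Up to sign, the coefficient of $\prod_j\prod_{u\in I_j\setminus\{0\}}p_{j,u}$ is the product over $j$ of the Vandermonde determinants $\det(\zeta^{lu})$, where $l$ runs over the chosen shifts of $P_j$ and $u\in I_j$. It is nonzero. Now take an integer point at which none of these finitely many determinants vanishes.
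\end{IEEEproof}

Call $(\rho_1,\dots,\rho_b)\in(F^*)^b$ \emph{$B$-free} if the distinct elements among $\rho_1^{u_1}\cdots\rho_b^{u_b}$, $0\le u_i\le B$, satisfy no nontrivial linear relation with integer coefficients of absolute value at most $B$.

\begin{proposition}\label{key}
In each of Cases 1--3 there are $P_1,\dots,P_J\in\ZZ^s$, a nonzero $\Phi\in\ZZ[x]$ and an integer $B$ with the following property. Let $F\ni\omega$ have characteristic greater than $B$, let $2\le b\le t$, and let $x_{l,i}\in F^*$ satisfy
$$\Phi(x_{l,i}/x_{l,i'})\ne0\qquad\mbox{for all }l\mbox{ and all }i\ne i'.$$
In Case 3, assume also that $\rho_i=x_{l,i}x_{l^*,i}$ does not depend on $l$ and that $(\rho_1,\dots,\rho_b)$ is $B$-free. Then the array
\begin{equation}\label{array}
y_{j,l,i}=\prod_{u=0}^{s-1}x_{l+u,i}^{P_{j,u}}
\end{equation}
is not singular.
\end{proposition}
\begin{IEEEproof}
Suppose that for given $P_j$ no pair $(\Phi,B)$ works. For each $B$, take a counterexample in which $\Phi$ is the product of all nonzero integer polynomials of degree and height at most $B$. Singularity is a first-order property, so a nonprincipal ultraproduct gives a \emph{generic counterexample}. By this we mean a singular array (\ref{array}) in characteristic $0$ in which all $x_{l,i}/x_{l,i'}$, $i\ne i'$, are transcendental over $\QQ$, and for which, in Case 3, the additional assumption holds for every $B$. It suffices to find $P_j$ that admit no generic counterexample.

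In Case 2 we have $b=2$, and we take the $P_j$ from Lemma~\ref{position}. Given a generic counterexample, choose $v$ trivial on $\QQ$ with $v(x_{0,1}/x_{0,2})\ne0$. A tied row $(j,l)$ in Lemma~\ref{many} means that
$$\sum_uP_{j,u}\,v(x_{l+u,1}/x_{l+u,2})=\lambda_2-\lambda_1 .$$
So more than $\delta'\ge s$ shifts lie on one hyperplane, a contradiction.

In Cases 1 and 3 we take $P_j=(e_j,0,\dots,0)$, so that $y_{j,l,i}=x_{l,i}^{e_j}$. Suppose that there is a generic counterexample for every $e\in\ZZ^J$. In each one, choose a derivation $D_0$ that kills none of the ratios $x_{l,i}/x_{l,i'}$, $i\ne i'$. This is possible because the derivations killing a given transcendental element form a proper subspace. In Case 3, let $(\rho_i)_{i\in I}$ be a maximal multiplicatively independent subfamily. It is algebraically independent by freeness, so there are derivations $D_i$, $i\in I$, for which $(D_i\rho_{i'}/\rho_{i'})_{i,i'\in I}$ is the identity matrix. Set all remaining $D_i$ equal to $0$.

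With $\xi_{l,i}=\partial x_{l,i}$ we have $\partial y_{j,l,i}=e_j\xi_{l,i}$, and $\xi_{l,1},\dots,\xi_{l,b}$ are distinct. In Case 3, the vectors $\eta_i=\partial\rho_i$ with $i\in I$ are $F$-independent, and they span all the $\eta_i$ over $\QQ$.

Take the ultraproduct of these differential fields over an ultrafilter on $\ZZ^J$ containing the set $\{e\mid Q(e)\ne0\}$ for every nonzero $Q\in\QQ[X]$. The data $b$ and $I$ are constant on a member of the ultrafilter. In the ultraproduct the $e_j$ are constants that are algebraically independent over $\QQ$, the array $y$ is singular, and the hypotheses of Lemma~\ref{val} hold, including those of part 2) in Case 3. By Lemmas~\ref{val} and \ref{few}, there is a valuation $v$ trivial on $\QQ$ such that, for every $\lambda$, the array $(\lambda_i+v(y_{j,l,i}))$ has at most $2s(b-1)$ tied rows in Case 1, and at most $s(b-1)$ in Case 3. This contradicts Lemma~\ref{many}.
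\end{IEEEproof}

{\em Remark 2:} Combining Ax's method with compactness, in order to obtain statements that are uniform in integer exponents, is an idea of Zilber \cite{zilber}. Counting ties between valuations is the basic device of tropical geometry.

\subsection{Choice of the field}\label{fields}
We need large subgroups of $\ff_{q^s}^*$ that contain no root of $\Phi$ other than $1$. They are supplied by a standard type of argument in Kummer theory.

\begin{lemma}\label{kummer}
Let $\Phi\in\ZZ[x]$ be nonzero and let $\varepsilon>0$. There is $Z$ such that, for all primes $q$ outside a set of upper density at most $\varepsilon$, every root of $\Phi$ in $\ff_{q^s}\setminus\{0,1\}$ has multiplicative order divisible by some prime $p\le Z$.
\end{lemma}
\begin{IEEEproof}
We may treat each irreducible factor separately. The claim is clear for constants, for $x$ and for cyclotomic polynomials. So let $\Phi$ be irreducible, with roots that are neither $0$ nor roots of unity, and let $K$ be its splitting field. Let $\cS$ be a finite set of odd primes $p\equiv1\pmod s$ that are unramified in $K$ and so large that no root of $\Phi$ is a $p$-th power in $K$. Obtain $K_1$ from $K$ by adjoining $\mu_p$ for all $p\in\cS$. Obtain $K_2$ from $K_1$ by adjoining the $p$-th roots of all roots of $\Phi$, for all $p\in\cS$. Then
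$$\Gal(K_1/\QQ)=\Gal(K/\QQ)\times\prod_{p\in\cS}\ff_p^*,\qquad\Gal(K_2/K_1)=\prod_{p\in\cS}H_p .$$
Here $H_p$ is dual, under the Kummer pairing $\langle\cdot,\cdot\rangle$, to the subgroup $\Gamma_p$ of $K_1^*/K_1^{*p}$ generated by the roots of $\Phi$. Each root $\alpha$ is nontrivial in $\Gamma_p$, because $K(\alpha^{1/p})/K$ is not normal while $K_1/K$ is abelian.

Fix a root $\alpha$ and $p$-th roots $\alpha_p$ of it, and let $\chi_p$ be the cyclotomic character modulo $p$. Call $g\in\Gal(K_2/\QQ)$ \emph{bad for $\alpha$} if $g^s\alpha=\alpha$, and $g^s\alpha_p=\alpha_p$ for all $p\in\cS$ with $\chi_p(g)^s=1$. Choose $g$ uniformly at random and condition on $g|_K$, assuming $g^s\alpha=\alpha$. For each $p$ there is $a_p\in\ff_p^*$ with $a_p^s=1$ such that
$$\alpha^{(p)}=\prod_{l=0}^{s-1}(g^{-l}\alpha)^{a_p^l}\ne1\quad\mbox{in }\Gamma_p ,$$
since the product of these elements over all $s$ choices of $a_p$ is $\alpha^s\ne1$. The events $\chi_p(g)=a_p$ are independent and have probability $1/(p-1)$. Now condition on $g|_{K_1}$ and write $g=hg_0$, with $h=(h_p)$ uniform in $\prod H_p$. We have $g^s=\big(\prod_{l<s}g_0^lhg_0^{-l}\big)g_0^s$. If $\chi_p(g)=a_p$, this gives
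$$g^s\alpha_p=\langle h_p,\alpha^{(p)}\rangle\,g_0^s\alpha_p ,$$
which equals $\alpha_p$ with probability $1/p$, independently for different $p$. So $g$ is bad for $\alpha$ with probability at most
$$\prod_{p\in\cS}\left(1-\frac1{p-1}\Big(1-\frac1p\Big)\right)=\prod_{p\in\cS}\Big(1-\frac1p\Big).$$
The sum of $1/p$ over the primes $p\equiv1\pmod s$ diverges, so we can choose $\cS$ to make this at most $\varepsilon/\deg\Phi$. Put $Z=\max\cS$.

Let $q$ be a large prime for which the conclusion fails. Take any prime of $K_2$ above $q$, with Frobenius element $g$. Some root $\alpha$ reduces to an element of $\ff_{q^s}$ whose order is prime to every $p\in\cS$. If $p\mid q^s-1$, then all $p$-th roots of this element lie in $\ff_{q^s}$. Hence $g$ is bad for $\alpha$. The Chebotarev density theorem completes the proof.
\end{IEEEproof}

For primes $p$ and $q$ with $p\mid q-1$, call $\mu_p\subseteq\ff_q^*$ \emph{$B$-free} if every tuple $(1,\rho_2,\dots,\rho_t)\in\mu_p^t$ is $B$-free. Shorter tuples starting with $1$ are then $B$-free as well.

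\begin{lemma}\label{free}
Fix $B$ and $0<\theta<1/t$. The primes $q\equiv a\pmod m$ for which $q-1$ has a prime factor $p>q^\theta$ such that $\mu_p$ is $B$-free have positive lower density.
\end{lemma}
\begin{IEEEproof}
Let $p>(B+1)^t$, and suppose that $\mu_p\subseteq\ff_q^*$ is not $B$-free. A tuple that is not $B$-free differs from $(1,\dots,1)$. So it can be written as $(\zeta^{i_1},\dots,\zeta^{i_t})$, where $\zeta$ generates $\mu_p$, $i_1=0$, and the first nonzero exponent is $1$. There are $O(p^{t-2})$ such exponent vectors modulo $p$, and $O_B(1)$ possible relations for each. Replace $\zeta$ in the relation by a complex primitive $p$-th root of unity. We get a nontrivial integer combination of fewer than $p$ distinct $p$-th roots of unity, which is nonzero. Its norm is divisible by $q$ and has absolute value at most $\exp(O_B(p))$, so it has $O_B(p)$ prime factors. Hence, for each $p$, only $O_B(p^{t-1})$ primes $q\equiv1\pmod p$ fail.

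Choose $\theta<\theta'<1/t$, and note that $1/t\le1/2$. By (\ref{bv}) and Mertens' theorem, the number of pairs of primes $(p,q)$ with $X^\theta<p\le X^{\theta'}$, $q\le X$, $q\equiv a\pmod m$ and $q\equiv1\pmod p$ is
$$\left(\frac{\log(\theta'/\theta)}{m-1}+o(1)\right)\pi(X).$$
Only $O_B(X^{t\theta'})=o(\pi(X))$ of these pairs fail, and each $q$ lies in at most $1/\theta$ pairs.
\end{IEEEproof}

\subsection{The codes}\label{codes}
\begin{cnstr}\label{con}
Assume one of Cases 1--3, and take $P_j$, $\Phi$ and $B$ from Proposition~\ref{key}. Let $q\equiv a\pmod m$ be a sufficiently large prime. Let $\nu$ be a divisor of $q^s-1$, prime to $m$, such that $\Phi$ has no root in $\mu_\nu\setminus\{1\}$. In Case 3, assume also that $\nu=\nu'p$, where $\nu'\mid q^{s/2}+1$ and $p\mid q-1$ is a prime such that $\mu_p$ is $B$-free. Let $\omega,\gamma\in\ff_{q^s}^*$ have orders $m$ and $\nu$, and put $P_j(q)=\sum_{u=0}^{s-1}P_{j,u}q^u$. Define
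\begin{eqnarray*}
L_z&=&\omega^z\mu_\nu\qquad(z\in L),\\
D&=&\big\{(\omega^{z_j}\gamma^{P_j(q)})^{q^l}\ \big|\ j\in[J],\ l\in\ZZ_s\big\},
\end{eqnarray*}
and add the element $1$ to $D$ if $\kappa=1$. Then $(\bigcup_{z\in L}L_z)\cup D$ is the complete defining set of an optimal $q$-ary cyclic $(r,\delta)$-LRC with parameters $[m\nu,\ r\nu-d+\delta,\ d]$.
\end{cnstr}
\begin{IEEEproof}
The set is closed under $q$-th powers. Comparing components in $\mu_m$ shows that it has $(\delta-1)\nu+d-\delta$ elements, which gives the dimension $k$. Since $d-\delta<r$, we have $\lceil k/r\rceil=\nu$, and the right side of (\ref{singleton}) equals $d$.

Identify $\ZZ_{m\nu}$ with $\ZZ_\nu\times\ZZ_m$. For a codeword $c$ put $c_i(x)=\sum_{u=0}^{m-1}c_{(i,u)}x^u$. Then $c(\zeta\omega^z)=\sum_i\zeta^ic_i(\omega^z)$ for all $\zeta\in\mu_\nu$. The zeros $L_z$ therefore force every $c_i$ to be a local word. By Lemma~\ref{uncertainty} in large characteristic, a nonzero $c_i$ has weight at least $\delta$. This proves $(r,\delta)$-locality.

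Suppose that $0<\wt(c)<d$, and let $c_{i_1},\dots,c_{i_b}$ be the nonzero components. Then $b\le t$, and after a cyclic shift we may assume $i_1=0$. If $b=1$, then $c_0$ has $\delta-1+sJ+\kappa=d-1$ zeros in $\mu_m$, contrary to Lemma~\ref{uncertainty}. If $b\ge2$, put $x_{l,h}=\gamma^{i_hq^l}$ for $h\in[b]$. Since $c$ vanishes on $D$, the array (\ref{array}) is singular. The ratios $x_{l,h}/x_{l,h'}$ with $h\ne h'$ lie in $\mu_\nu\setminus\{1\}$, so they are not roots of $\Phi$. In Case 3, $\rho_h=\gamma^{i_h(1+q^{s/2})}$ lies in $\mu_p\subseteq\ff_q$. Hence $x_{l,h}x_{l^*,h}=\rho_h$ for all $l$, and $(\rho_1,\dots,\rho_b)$ is $B$-free because $\rho_1=1$. This contradicts Proposition~\ref{key}.
\end{IEEEproof}

We can now prove the main theorem. Note that every admissible $s$ satisfies $s\le\delta$ when $\delta\ge3$.

\begin{theorem}\label{main}
Let $m=r+\delta-1$ be prime, let $2\delta<d\le m$, let $s$ be admissible, and let $\varepsilon>0$.
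\begin{enumerate}
\item Suppose that $\delta\ge2s$, or that $d\le3\delta$ and $s\le\delta$. Then there is $c>0$ such that
$$c\,q^s\le N(q)\le q^s-1$$
for all primes $q$ with $\ord_m(q)=s$ outside a set of upper density at most $\varepsilon$.
\item Suppose that $s$ is even and $s\le\delta$. Then the primes $q$ with $\ord_m(q)=s$ and
$$N(q)\ge q^{s/2+1/t-\varepsilon}$$
have positive lower density.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The upper bound holds for large $q$ by Theorem~\ref{ub}. If $\kappa=1$, then $s\ge2$ and $s\mid\delta-1$, so $\delta$ is neither $s$ nor $2s$. Thus 1) falls under Case 1 or Case 2, and 2) falls under Case 3. There are finitely many residues $a$ of order $s$, so we may fix one.

Given $\varepsilon'>0$, take $Z\ge m$ from Lemma~\ref{kummer} with $\varepsilon'$ in place of $\varepsilon$. For a fixed prime $p$, the density of the primes $q$ with $p^h\mid q^s-1$ tends to $0$ as $h\to\infty$. So there is a constant $A$ such that, outside a set of primes $q$ of upper density at most $2\varepsilon'$, the conclusion of Lemma~\ref{kummer} holds and the part of $q^s-1$ composed of primes $p\le Z$ is at most $A$. For such $q$, if $\nu\mid q^s-1$ has no prime factor $p\le Z$, then $\nu$ is prime to $m$ and $\Phi$ has no root in $\mu_\nu\setminus\{1\}$.

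For 1), take $\varepsilon'$ small and apply Construction~\ref{con} with the largest such $\nu$. It is at least $(q^s-1)/A$.

For 2), fix $\theta$ with $\max(0,1/t-\varepsilon)<\theta<1/t$. Take $2\varepsilon'$ smaller than the lower density in Lemma~\ref{free}. Then a set of primes $q$ of positive lower density satisfies both that lemma and the preceding conditions. Let $p>q^\theta$ be the prime given by the lemma, so that $p>Z$ for large $q$. Let $\nu'$ be the largest divisor of $q^{s/2}+1$ with no prime factor at most $Z$. Then $\nu=\nu'p$ divides $q^s-1$ and exceeds $q^{s/2+\theta}/A$. Apply Construction~\ref{con}.
\end{IEEEproof}

{\em Remark 3:} The case $m\mid q+1$ of \cite{chen} is $s=2$. It is admissible exactly when $\delta$ is odd or $d$ is even. Theorem~\ref{main} then gives the exact order $q^2$ if $\delta\ge4$ or $d\le3\delta$, and length $q^{1+1/t-\varepsilon}$ otherwise. The instance $\delta=2$, $d=6$ has the order already attained in \cite{fz}.

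{\em Remark 4:} Let $\delta\ge3$ and $d=3\delta-2$, and let $m\ge d$ be a prime with $m\equiv1\pmod{\delta-1}$. Then $s=\delta-1$ is admissible, and $N(q)=\Theta(q^{\delta-1})$ for a positive proportion of primes. So the exponent $\delta-1$ in Theorem~\ref{ub} cannot be lowered for any $\delta\ge3$.

\begin{xmpl}
Let $r=16$, $\delta=4$ and $d=18$, so that $m=19$. For most primes $q\equiv-1\pmod{19}$, in the sense of Theorem~\ref{main}, the maximum length has order $q^2$. Let $r=25$, $\delta=7$ and $d=28$, so that $m=31$. For most primes $q\equiv5\pmod{31}$ it has order $q^3$.
\end{xmpl}

\begin{xmpl}
Let $r=10$ and $\delta=2$. For a positive proportion of the primes $q\equiv-1\pmod{11}$, there are optimal cyclic LRCs with $d=8$ and $n\ge q^{4/3-\varepsilon}$. The same holds with $d=10$ and $n\ge q^{5/4-\varepsilon}$.
\end{xmpl}

Table~\ref{tab} summarizes Theorems~\ref{ub} and \ref{main}. The lower bounds hold for the sets of primes described in Theorem~\ref{main}.

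\begin{table}[!htbp]
\centering
\caption{\bf Maximum length for prime $m$, $2\delta<d\le m$, $s=\ord_m(q)$ and large $q$}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Conditions & Lower bound & Upper bound\\
\hline
$s$ not admissible & -- & $4m^2rd$\\
\hline
$s$ admissible, $\delta\ge2s$ & $\Omega(q^s)$ & $q^s-1$\\
\hline
$s$ admissible, $s\le\delta$, $d\le3\delta$ & $\Omega(q^s)$ & $q^s-1$\\
\hline
$s$ admissible and even, $s\le\delta<2s$, $d>3\delta$ & $q^{s/2+1/t-\varepsilon}$ & $q^s-1$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{concl}
We have shown that optimal cyclic $(r,\delta)$-LRCs of superlinear length exist for every $\delta\ge2$ and arbitrarily large minimum distance. For $\delta\ge3$ and $d>2\delta$ the length is always $O(q^{\delta-1})$, and this exponent is attained. When $r+\delta-1$ is a prime that is at least $d$ and $\delta\ge3$, we have determined the order of the maximum length over most prime fields, except when $d>3\delta$ and $s\in\{\delta-2,\delta-1\}$ exceeds $\delta/2$.

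We have not determined the order in that remaining range, nor for $\delta=2$ and $d\ge7$ with admissible $s\ge2$. In these cases our lower bound requires $s$ to be even and at most $\delta$. In particular, superlinear length for $\delta=2$ and odd $d\ge7$ remains open. Our construction also does not cover fixed characteristic, $d>r+\delta-1$, or composite $r+\delta-1$. Some arithmetic condition on $r+\delta-1$ is unavoidable, since for $\delta=2$ and odd $r\ge5$ the length is $O(q)$ \cite{fz}.

\end{document}
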